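\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title{The rigidity exponent in the boundary Ahlfors Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bracci, Kraus and Roth proved that a conformal pseudometric on the unit disk
with curvature between $-c$ and $-4$ coincides with any pseudometric that it
dominates and matches, along one boundary sequence, up to a relative error
$o((1-|z|)^{c/2})$. We show that for every $c>4$ the optimal exponent $s(c)$
lies strictly between $2$ and $c/2$, and we find its sharp asymptotics:
$s(c)=\frac{2\sqrt2}{\pi}\sqrt{\log c}+o(1)$ as $c\to\infty$, and
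$s(c)=2+\frac{c-4}{6\pi}+o(c-4)$ as $c\to4$. If the sequence is replaced by a
boundary arc, the exponent $2$ suffices for all $c$.
\end{abstract}

\bigskip

We write $\D$ for the open unit disk and $\Delta$ for the Laplacian. A
\emph{conformal pseudometric} on $\D$ is a continuous density
$\lambda:\D\to[0,\infty)$ which is of class $C^2$ on $\{\lambda>0\}$. On that
set its curvature is $\kappa_\lambda=-\lambda^{-2}\Delta\log\lambda$. The
Poincar\'e density $\lambda_\D(z)=(1-|z|^2)^{-1}$ has curvature $-4$.

The Ahlfors Lemma \cite{A}, with the case of equality due to M.~Heins \cite{H},
reads as follows.\medskip

$\blacklozenge$ \textit{If $\kappa_\lambda\le-4$, then $\lambda\le\lambda_\D$.
Equality at one point forces $\lambda\equiv\lambda_\D$.}\medskip

F.~Bracci, D.~Kraus and O.~Roth \cite[Theorem 2.6]{BKR} moved the point of
equality to the boundary.\medskip

$\blacklozenge$ \textit{If $\kappa_\lambda\le-4$ and
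$\lambda(z_n)/\lambda_\D(z_n)=1+o((1-|z_n|)^2)$ for some sequence with
$|z_n|\to1$, then $\lambda\equiv\lambda_\D$.}\medskip

This implies the rigidity theorem of D.~M.~Burns and S.~G.~Krantz \cite{BK} for
self-mappings of the disk. The exponent $2$ is sharp, as one sees by pulling
$\lambda_\D$ back under $z\mapsto z^2$. Sharp error terms for the Poincar\'e
metrics of other domains were obtained in \cite{BKR2}.

The situation is less clear when $\lambda_\D$ is replaced by a pseudometric
$\mu$ of variable curvature.

\begin{definition}
Let $c\ge4$. Conformal pseudometrics $\lambda,\mu$ form a \textbf{$c$-pair} if
$\mu\not\equiv0$, $\lambda\le\mu$, and
\[
-c\le\kappa_\mu\le-4\ \text{ on }\{\mu>0\},\qquad
\kappa_\lambda\le\kappa_\mu\ \text{ on }\{\lambda>0\}.
\]
The \textbf{defect} of the pair is the function $v=1-\lambda^2/\mu^2$ on
$\{\mu>0\}$.
\end{definition}

The general rigidity theorem of \cite[Theorem 3.2]{BKR} can be stated as
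follows.\medskip

$\blacklozenge$ \textit{Let $(\lambda,\mu)$ be a $c$-pair. Assume that $\mu$
has isolated zeros, that $\lambda/\mu$ extends continuously to $\D$, and that
$\kappa_\mu$ extends to a locally H\"older continuous function on $\D$. If}
\begin{equation}\label{contact}
\frac{\lambda(z_n)}{\mu(z_n)}=1+o\left((1-|z_n|)^s\right),\qquad|z_n|\to1,
\end{equation}
\textit{holds with $s=c/2$ for some sequence $(z_n)$, then
$\lambda\equiv\mu$.}\medskip

$\bullet$ We call $s>0$ a \textbf{rigidity exponent} for $c$ if every $c$-pair
which satisfies (\ref{contact}) along a sequence in $\{\mu>0\}$ has
$\lambda\equiv\mu$. The infimum of the rigidity exponents is denoted by
$s(c)$.\medskip

Thus $s(4)=2$. For $c>4$, the results above leave open the whole range between
$2$ and $c/2$, and to our knowledge it has not been narrowed.\medskip

$\diamondsuit$ \textbf{Does the optimal error term really depend on the
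pinching constant $c$? If it does, how fast does $s(c)$ grow?}\medskip

Our main result answers both questions.

\begin{theorem}\label{main}
The following assertions hold.

(i) $2<s(c)<c/2$ for every $c>4$.

(ii) As $c\to\infty$ we have $s(c)^2=\frac{8}{\pi^2}\log c+O(\log\log c)$. In
particular,
\[
s(c)=\frac{2\sqrt2}{\pi}\sqrt{\log c}+o(1).
\]

(iii) As $c\to4^+$ we have
\[
s(c)=2+\frac{c-4}{6\pi}+o(c-4).
\]
\end{theorem}

The upper bounds follow from an inequality which controls the defect inside
the disk by its value at a single point. Inequalities of this kind were
obtained for self-mappings by D.~Shoikhet \cite{S}, and for pseudometrics, with
the exponent $c/2$, in \cite[Theorem 5.1]{BKR}.

\begin{theorem}\label{harnack}
Let $c\ge4$, and let $S>0$ be given by any one of the formulas

(a) $S^2=4+\dfrac{2}{3\pi}(c-4)$;\smallskip

(b) $S^2=4+\dfrac{4\sqrt3}{\pi}\log\dfrac c4$;\smallskip

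(c) $S^2=\dfrac{8}{\pi^2}\log c+K\log\log c$, where $c\ge100$ and $K$ is a
suitable absolute constant.\smallskip

\noindent Then there is $C=C(c)$ such that the defect of every $c$-pair
satisfies
\begin{equation}\label{H}
\iint_{|w|<1/3}v(w)\,dA(w)\le C\,\frac{v(z)}{(1-|z|)^S}
\qquad\text{whenever }\mu(z)>0.
\end{equation}
Consequently, $S$ is a rigidity exponent for $c$.
\end{theorem}

No assumption on the zeros of $\mu$ and no H\"older condition is needed here.
If $\lambda/\mu$ extends continuously to $\D$, then (\ref{H}) holds at the
zeros of $\mu$ as well. So Theorem \ref{harnack} contains the rigidity theorem
of \cite{BKR} quoted above.

To describe the lower bounds we pass to the strip
$\Sigma=\{t+i\theta:t\in\mathbb R,\ 0<\theta<\pi\}$ by means of the conformal
mapping
\begin{equation}\label{strip}
t+i\theta=\log\left(i\,\frac{1+z}{1-z}\right).
\end{equation}
The Poincar\'e density becomes $1/(2\sin\theta)$. A point $r\in[0,1)$ goes to
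$T+i\pi/2$, where $e^{-T}=(1-r)/(1+r)$.

\begin{example}\label{ex}
Let $s>2$ and $A=(s^2-4)/4$. On $\Sigma$ set
\[
\mu=\frac{e^{-A\theta(\pi-\theta)}}{2\sin\theta},\qquad
\lambda=\frac{\mu}{1+e^{-st}\sin^2\theta}.
\]
We will check below that these metrics, transferred to $\D$, form a $c$-pair
with
\begin{equation}\label{cs}
c=2(s^2-2)\exp\left(\frac{\pi^2}{8}(s^2-4)\right),
\end{equation}
and that
\begin{equation}\label{exdefect}
0<1-\frac{\lambda(z)}{\mu(z)}\le
\frac{(1-|z|^2)^2\,|1-z|^{s-2}}{|1+z|^{s+2}}.
\end{equation}
Hence $s(c)\ge s$ whenever $c$ and $s$ are related by (\ref{cs}).
\end{example}

For instance, (\ref{cs}) and formula (b) give $2.45<s(100)<3.34$, whereas
$c/2=50$. All our examples are smooth and free of zeros. Therefore Theorem
\ref{main} remains true if $s(c)$ is defined using only the pairs admitted in
\cite{BKR}.

\begin{remark}
By (\ref{exdefect}), for each $c>4$ the exponent $2$ fails even if
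$\lambda/\mu=1+o((1-|z|)^2)$ is assumed as $z\to1$ without any restriction on
the approach. Letting $s\to\infty$, we also see that no fixed exponent works
once the lower curvature bound is dropped.
\end{remark}

The dependence on $c$ disappears if the contact takes place along an arc.

\begin{theorem}\label{arc}
Let $(\lambda,\mu)$ be a $c$-pair for some $c\ge4$, and let $I$ be a nonempty
open interval. Suppose that $\lambda(z)/\mu(z)=1+o((1-|z|)^2)$ as $|z|\to1$,
uniformly over the points with $\arg z\in I$ and $\mu(z)>0$. Then
$\lambda\equiv\mu$.
\end{theorem}

The definition of a $c$-pair makes sense on any hyperbolic plane domain
$\Omega$. Let $d_\Omega$ be its Poincar\'e distance, normalized to curvature
$-4$. The covering argument of \cite{BKR2} gives the following consequence of
Theorem \ref{harnack}.

\begin{corollary}\label{domains}
Let $(\lambda,\mu)$ be a $c$-pair on $\Omega$, let $z_0\in\Omega$, and let $S$
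be as in Theorem \ref{harnack}. If
$\lambda(z_n)/\mu(z_n)=1+o(e^{-2Sd_\Omega(z_0,z_n)})$ along a sequence in
$\{\mu>0\}$, then $\lambda\equiv\mu$.
\end{corollary}

\medskip

The proofs rest on five lemmata. The defect is a nonnegative supersolution of
the equation $\Delta v=2|\kappa_\mu|\mu^2v$. Pointwise, the potential in this
equation is at most $c/4$ times the potential of the Poincar\'e metric. Our
main observation is that the excess is bounded by the Laplacian of a function
whose oscillation is only $\log(c/4)$. In an integral estimate along $\Sigma$,
this Laplacian can be moved onto the test function.

For a $c$-pair we put
\[
L=\log\frac c4,\qquad\rho_0=4\lambda_\D^2,\qquad Z=\{\mu=0\},
\]
and we let $\rho=-\kappa_\mu\mu^2$ on $\D\setminus Z$ and $\rho=0$ on $Z$.
Since $0\le\rho\le c\mu^2$, the function $\rho$ is continuous, and the Ahlfors
Lemma gives
\begin{equation}\label{crude}
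0\le\rho\le\frac c4\,\rho_0.
\end{equation}
Under a conformal change of variable, $\rho$ and $\rho_0$ transform as area
densities. In particular, $\rho_0=1/\sin^2\theta$ on $\Sigma$. Double integrals
are taken with respect to area in the coordinate being used.

\begin{lemma}\label{super}
(cf. \cite{BKR}) The set $Z$ has zero area, and $\Delta v\le2\rho v$ on $\D$ in
the sense of distributions.
\end{lemma}

\textit{Proof.} The function $\log\mu$ is subharmonic on $\D$ and is not
identically $-\infty$. So $Z$ is a closed polar set, and its area is zero. Let
$q=\lambda^2/\mu^2=1-v$. On $\{\lambda>0\}$ we have
$\Delta\log q\ge2\rho(q-1)$, whence
\[
\Delta q\ge q\,\Delta\log q\ge-2\rho qv\ge-2\rho v.
\]
Fix a disk $B\Subset\D$. Since $2\rho v$ is bounded and nonnegative on $B$, its
logarithmic potential provides a bounded continuous subharmonic function $P$
with $\Delta P=2\rho v$ on $B$. Then $q+P$ is subharmonic on
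$B\cap\{\lambda>0\}$. It also has the sub-mean value property at the zeros of
$\lambda$ in $B\setminus Z$, because $q$ attains its minimum there. Thus $q+P$
is bounded and subharmonic on $B\setminus Z$. Closed polar sets are removable
for such functions \cite[Theorem 3.6.1]{R}, so $\Delta(q+P)\ge0$ on $B$.
$\blacksquare$\medskip

The next lemma is the classical logarithmic estimate for positive
supersolutions (cf. \cite{M,FS}).

\begin{lemma}\label{loglemma}
Let $0<\varepsilon\le1$ and $\varphi=-\log(v+\varepsilon)$. Then
$\varphi\in W^{1,2}_{loc}$ and $\Delta\varphi\ge-2\rho$. Moreover,
\begin{equation}\label{energy}
\iint|\zeta\nabla\varphi+\nabla\zeta|^2\le
\iint\left(|\nabla\zeta|^2+2\rho\zeta^2\right)
\end{equation}
for every real Lipschitz function $\zeta$ with compact support.
\end{lemma}

\textit{Proof.} Let $v_\delta$ be the standard mollifications of $v$, and let
$\varphi_\delta=-\log(v_\delta+\varepsilon)$. By Lemma \ref{super} and the
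continuity of $\rho$, we have $\Delta v_\delta\le(2\rho+o(1))v_\delta$ as
$\delta\to0$, with $o(1)$ uniform on compact sets. Therefore
\[
\Delta\varphi_\delta\ge|\nabla\varphi_\delta|^2-2\rho-o(1).
\]
Multiply by $\zeta^2$, integrate by parts and complete the square. This gives
(\ref{energy}) for $\varphi_\delta$, up to an error $o(1)$. In particular, the
functions $\varphi_\delta$ are bounded in $W^{1,2}_{loc}$. They converge to
$\varphi$ boundedly almost everywhere, so all the assertions follow by weak
convergence and lower semicontinuity of the norm. $\blacksquare$

\begin{lemma}\label{trunc}
There are a continuous function $\psi$ and a bounded measurable function $g$ on
$\D$ such that
\begin{equation}\label{psi1}
-\frac L2\le\psi\le0,\qquad\rho-\rho_0\le g\rho_0\le\Delta\psi
\end{equation}
(the last inequality in the sense of distributions), and
\begin{equation}\label{psi2}
0\le g-2\psi\le\frac{c-4}{4}.
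\end{equation}
\end{lemma}

\textit{Proof.} Let $u=\log(\mu/\lambda_\D)\in[-\infty,0]$, so that
$\Delta u=\rho-\rho_0$ off $Z$. Put $E=\{u>-L/2\}$ and
\[
\psi=\max\{u,-L/2\},\qquad g=\left(\frac{\rho}{\rho_0}-1\right)\mathbf 1_E.
\]
Outside $E$ we have $\rho\le c\mu^2\le ce^{-L}\lambda_\D^2=\rho_0$. Hence
$\rho-\rho_0\le g\rho_0$ everywhere.

The bound $g\rho_0\le\Delta\psi$ is a form of Kato's inequality \cite{K}. To
verify it, take smooth convex functions $\Phi_n$, equal to $-L/2$ on
$(-\infty,-L/2]$, such that $0\le\Phi_n'\le1$ and $\Phi_n'\to1$ on
$(-L/2,\infty)$. Then $\Phi_n(u)$ is constant near $Z$, so it is of class $C^2$
on $\D$. It satisfies $\Delta\Phi_n(u)\ge\Phi_n'(u)(\rho-\rho_0)$, and we let
$n\to\infty$.

It remains to prove (\ref{psi2}). Outside $E$ we have $g-2\psi=L$, and
$0\le L\le e^L-1=(c-4)/4$. On $E$ the curvature bounds give
\[
0\le e^{2u}-1-2u\le g-2\psi\le e^{L+2u}-1-2u.
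\]
The last expression is convex in $u\in[-L/2,0]$, and its values at the
endpoints are $L$ and $e^L-1$. $\blacksquare$\medskip

Lemmata \ref{loglemma} and \ref{trunc} are conformally invariant, and we now
use them on $\Sigma$.\medskip

$\bullet$ A \textbf{profile} is a real Lipschitz function $\chi\not\equiv0$ on
$[0,\pi]$ such that $\chi(0)=\chi(\pi)=0$ and $\chi^2$ has a Lipschitz
derivative.\medskip

Let $\zeta=\chi(\theta)\eta(t)$, where $\chi$ is a profile and
$\eta\in C_c^\infty(\mathbb R)$. We claim that (\ref{energy}) holds for this
$\zeta$, and that
\begin{equation}\label{parts}
\iint(\rho-\rho_0)\zeta^2\le\iint g\rho_0\zeta^2\le
\iint\psi\left[(\chi^2)''\eta^2+\chi^2(\eta^2)''\right].
\end{equation}
Indeed, take smooth cutoffs $0\le\omega_n(\theta)\le1$ with compact support in
$(0,\pi)$, equal to $1$ on $[1/n,\pi-1/n]$, such that $\omega_n'=O(n)$ and
$\omega_n''=O(n^2)$. The functions $\zeta_n=\omega_n\zeta$ may be used in
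(\ref{energy}), and (\ref{psi1}) may be tested against $\zeta_n^2$. Both $\chi$
and $(\chi^2)'$ are $O(\sin\theta)$. Together with (\ref{crude}), this shows
that $\nabla\zeta_n$, $\Delta(\zeta_n^2)$, $\rho\zeta_n^2$ and
$\rho_0\zeta_n^2$ are uniformly bounded. The claim follows by dominated
convergence, with Fatou's lemma on the left side of (\ref{energy}).

For each $T\ge0$ we fix a smooth function $0\le\eta_T\le1$ which equals $1$ on
$[0,T]$ and vanishes outside $[-1,T+1]$. We choose these functions so that
their first two derivatives are bounded independently of $T$.

\begin{lemma}\label{key}
Let $\chi$ be a profile with $\int_0^\pi\chi^2=1$. Suppose that for some $S>0$
and $M\ge0$,
\begin{equation}\label{hyp}
\iint_\Sigma\left(\chi'^2+2\rho\chi^2\right)\eta_T^2\le S^2T+M
\qquad\text{for all }T\ge0.
\end{equation}
Then (\ref{H}) holds at all points $z=r\in[0,1)$ with $\mu(r)>0$. The constant
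depends only on $c$, $\chi$, $S$ and $M$.
\end{lemma}

\textit{Proof.} Let $\varphi$ be as in Lemma \ref{loglemma}. The constants $C$
below depend only on $c,\chi,S,M$; in particular, they do not depend on
$\varepsilon$.

Apply (\ref{energy}) with $\zeta=\sin\theta\cdot\eta_2(t-a+1)$. By
(\ref{crude}) and the triangle inequality,
\begin{equation}\label{local}
\int_{a-1}^{a+1}\!\int_0^\pi|\nabla\varphi|^2\sin^2\theta\,d\theta\,dt\le C,
\qquad a\in\mathbb R.
\end{equation}
It follows that
\[
F(t)=\int_0^\pi\varphi(t,\theta)\chi(\theta)^2\,d\theta
\]
has a locally absolutely continuous representative, with
$F'=\int_0^\pi\varphi_t\chi^2\,d\theta$ and $\int_{a-1}^{a+1}|F'|\le C$.

Let $D_a\subset\Sigma$ be the disk of radius $1$ centered at $a+i\pi/2$, and
let $m(a)$ be the mean of $\varphi$ over $D_a$. For almost every $(t,\theta')$
with $|\theta'-\pi/2|\le1$ we have
\begin{align*}
|F(t)-\varphi(t,\theta')|
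&\le\int_0^{\theta'}|\varphi_\theta|\Big(\int_0^\theta\chi^2\Big)d\theta
+\int_{\theta'}^\pi|\varphi_\theta|\Big(\int_\theta^\pi\chi^2\Big)d\theta\\
&\le C\int_0^\pi|\varphi_\theta|\sin\theta\,d\theta.
\end{align*}
Averaging over $D_a$, and using (\ref{local}) and the bound on $F'$, we obtain
\begin{equation}\label{compare}
|F(a)-m(a)|\le C,\qquad a\in\mathbb R.
\end{equation}

Now apply (\ref{energy}) with $\zeta=\chi\eta_T$, keeping only the
$t$-component on the left. By the Cauchy--Schwarz inequality and (\ref{hyp}),
\[
\int_0^TF'(t)^2\,dt\le\iint\chi^2(\eta_T\varphi_t+\eta_T')^2\le S^2T+C.
\]
Consequently,
\begin{equation}\label{growth}
F(T)-F(0)\le\sqrt{T(S^2T+C)}\le ST+\frac{C}{2S}.
\end{equation}

Let $T$ correspond to $r$. The function $\varphi$ is continuous at the center
of $D_T$, and $\Delta\varphi\ge-2\rho\ge-C$ on $D_T$. The sub-mean value
inequality, (\ref{compare}) and (\ref{growth}) give
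\[
-\log(v(r)+\varepsilon)\le m(T)+C\le m(0)+ST+C.
\]
Finally, by Trudinger's inequality \cite{T}, the integral of
$e^{|\varphi-m(0)|}$ over $D_0$ is bounded in terms of
$\iint_{D_0}|\nabla\varphi|^2$ alone. Hence, by (\ref{local}),
\[
\iint_{D_0}v\le\iint_{D_0}e^{-\varphi}\le Ce^{-m(0)}
\le Ce^{ST}(v(r)+\varepsilon).
\]
The mapping (\ref{strip}) sends $\{|z|<1/3\}$ into $D_0$, with derivative
bounded away from zero, and $e^T\le2/(1-r)$. It remains to let
$\varepsilon\to0$. $\blacksquare$\medskip

Our last lemma produces pairs from solutions of a linear inequality.

\begin{lemma}\label{pairs}
Let $\mu$ and $U$ be smooth positive functions on $\Sigma$, with
$\rho=\Delta\log\mu>0$. If
\begin{equation}\label{U}
\Delta U\le2\rho U\qquad\text{and}\qquad|\nabla\log U|^2\ge\rho,
\end{equation}
then $\lambda=\mu/(1+U)$ satisfies $\kappa_\lambda\le\kappa_\mu$ and
$0<1-\lambda/\mu\le U$.
\end{lemma}

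\textit{Proof.} Put $w=U/(1+U)=1-\lambda/\mu$, so that $0<w\le U$. Then
\[
\Delta\log\lambda=\rho-\frac{\Delta U}{1+U}+\frac{|\nabla U|^2}{(1+U)^2}
\ge\rho(1-w)^2=-\kappa_\mu\lambda^2.\qquad\blacksquare
\]

\bigskip

We can now prove the results stated above.\medskip

\textbf{Proof of Theorem \ref{harnack}.} Rotations preserve the class of
$c$-pairs. So, by Lemma \ref{key}, it is enough to verify (\ref{hyp}) with
$\chi$ and $M$ depending only on $c$. Write $f^-=\max\{-f,0\}$. Since
$-L/2\le\psi\le0$, inequality (\ref{parts}) shows that any profile $\chi$,
after normalization, satisfies (\ref{hyp}) as soon as $S^2\ge Q(\chi)$, where
\begin{equation}\label{Q}
Q(\chi)=\frac{\displaystyle
\int_0^\pi\Big(\chi'^2+\frac{2\chi^2}{\sin^2\theta}\Big)d\theta
+L\int_0^\pi\big((\chi^2)''\big)^-d\theta}
{\displaystyle\int_0^\pi\chi^2\,d\theta}.
\end{equation}

Take first $\chi=\sin^2\theta$. The denominator in (\ref{Q}) is $3\pi/8$, and
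the first integral in the numerator is $3\pi/2$. The function
$(\chi^2)'=4\sin^3\theta\cos\theta$ decreases exactly on $[\pi/3,2\pi/3]$, from
$3\sqrt3/4$ to $-3\sqrt3/4$. Thus the second integral is $3\sqrt3/2$, and
$Q(\chi)=4+4\sqrt3L/\pi$. This settles case (b).

In case (a) we keep the same profile but use (\ref{psi2}). Note that
$2\rho_0\sin^4\theta=\rho_0\sin^2\theta-\cos2\theta$. Applying the second
inequality in (\ref{parts}) to the profile $\sin\theta$, we get
\begin{align*}
2\iint(\rho-\rho_0)\sin^4\theta\,\eta_T^2
&\le\iint g\rho_0\sin^2\theta\,\eta_T^2-\iint g\cos2\theta\,\eta_T^2\\
&\le\iint(g-2\psi)(-\cos2\theta)\,\eta_T^2+C\\
&\le\frac{c-4}{4}(T+2)+C,
\end{align*}
because $\int_{\pi/4}^{3\pi/4}(-\cos2\theta)\,d\theta=1$. After division by
$3\pi/8$, this yields (\ref{hyp}) with $S^2=4+\frac{2}{3\pi}(c-4)$.

In case (c) we take for $\chi^2$ a smoothing of the function
$\min\{\theta,\pi-\theta\}$. Let $\delta=1/L$, so that $\delta<\pi/6$. Let $p$
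be symmetric about $\pi/2$, with $p(0)=0$ and
\[
p'(\theta)=\min\left\{\frac\theta\delta,\ 1,\
\frac{\pi/2-\theta}{\delta}\right\},\qquad0\le\theta\le\frac\pi2.
\]
On $[0,\delta]$ we have $p=\theta^2/(2\delta)$, so $\chi=\sqrt p$ is a profile.
Further, $\theta-\delta\le p\le\theta$ on $[0,\pi/2]$, and $p\ge\theta/2$ on
$[\delta,\pi/2]$. Therefore
\[
\int_0^\pi(p'')^-=2,\qquad\int_0^\pi p\ge\frac{\pi^2}{4}-\pi\delta,\qquad
\int_0^\pi\Big(\frac{p'^2}{4p}+\frac{2p}{\sin^2\theta}\Big)
=O\Big(\log\frac1\delta\Big).
\]
It follows that $Q(\chi)\le\frac{8}{\pi^2}L+O(\log L)$, with an absolute
implied constant. This completes the proof of (\ref{H}).

Suppose now that (\ref{contact}) holds with $s=S$. Then (\ref{H}) shows that
$v=0$ almost everywhere on $\{|z|<1/3\}$. In particular, $v(z_0)=0$ at some
point $z_0\notin Z$. Given $a\in\D$, pull the pair back by an automorphism of
$\D$ sending $0$ to $a$, and apply (\ref{H}) at the preimage of $z_0$. We find
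that $v=0$ almost everywhere near $a$. By continuity, $\lambda\equiv\mu$.
$\blacksquare$

\bigskip

\textbf{Proof of the assertions in Example \ref{ex}.} Here
$\rho=\sin^{-2}\theta+2A$, so
\[
-\kappa_\mu=4(1+2A\sin^2\theta)\,e^{2A\theta(\pi-\theta)}.
\]
This lies between $4$ and its value at $\theta=\pi/2$, which is the number $c$
in (\ref{cs}). For $U=e^{-st}\sin^2\theta$ we compute
\[
\frac{\Delta U}{U}=s^2-4+\frac{2}{\sin^2\theta}=2\rho,\qquad
|\nabla\log U|^2=s^2-4+\frac{4}{\sin^2\theta}\ge\rho.
\]
By Lemma \ref{pairs}, $(\lambda,\mu)$ is a $c$-pair and $0<1-\lambda/\mu\le U$.
Since $e^{-t}=|1-z|/|1+z|$ and $\sin\theta=(1-|z|^2)/|1-z^2|$, this is
(\ref{exdefect}). Taking $z=r\to1^-$, we see that no number smaller than $s$ is
a rigidity exponent for $c$. $\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{main}.} For each $c>4$, equation (\ref{cs}) has a
unique solution $s>2$, and $s(c)\ge s$. On the other hand, formula (a) gives
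\begin{equation}\label{linear}
s(c)\le\sqrt{4+\frac{2}{3\pi}(c-4)}\le2+\frac{c-4}{6\pi}<\frac c2.
\end{equation}
This proves (i). Taking logarithms in (\ref{cs}), we get
$s^2=\frac{8}{\pi^2}\log c+O(\log\log c)$ as $c\to\infty$. Together with
formula (c), this proves (ii).

The upper bound in (iii) is contained in (\ref{linear}). For the lower bound we
perturb the Poincar\'e metric, placing the additional curvature essentially in
the band $\pi/4<\theta<3\pi/4$.

Put $X=\sin^2\theta$. Let $\ell$ be a polynomial in $X$ which is divisible by
$X^2$ and satisfies $0\le\ell\le1$ for $0\le X\le1$. With primes denoting
derivatives in $\theta$, we have
\[
X(X^n)''-2X^n=(4n^2-2n-2)X^n-4n^2X^{n+1},\qquad n\ge1.
\]
For $n=1$ the right side is $-4X^2$. By induction, every power $X^k$ with
$k\ge2$ is a linear combination of these expressions. So there is a polynomial
$h$ in $X$ such that
\[
h''\sin^2\theta-2h=\ell.
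\]
Using $2\sin^4\theta=\sin^2\theta\,(1-\cos2\theta)$ and integrating by parts,
we find
\begin{equation}\label{gamma}
\gamma:=\frac{8}{3\pi}\int_0^\pi2h''\sin^4\theta\,d\theta
=\frac{8}{3\pi}\int_0^\pi\ell\,(-\cos2\theta)\,d\theta.
\end{equation}
Define $b$ on $(0,\pi)$ by $b(\pi/2)=0$ and
\[
b'(\theta)=\frac{1}{\sin^4\theta}\int_0^\theta
\big(2h''(\tau)-\gamma\big)\sin^4\tau\,d\tau.
\]
The integral vanishes at $\theta=\pi$ by the choice of $\gamma$. Hence
$b'=O(\sin\theta)$ at both ends of the interval, and $b$ is bounded. Also,
$b''+4b'\cot\theta=2h''-\gamma$.

For small $\varepsilon>0$ set
\[
\mu=\frac{a\,e^{\varepsilon h}}{2\sin\theta},\qquad
U=e^{-st+\varepsilon b}\sin^2\theta,\qquad
s=\big(4+\varepsilon\gamma-\varepsilon^2\sup b'^2\big)^{1/2},
\]
where $a>0$ is a constant. Then $\rho=\sin^{-2}\theta+\varepsilon h''$, and,
uniformly in $\theta$,
\[
-\kappa_\mu=4a^{-2}(1+\varepsilon h''\sin^2\theta)e^{-2\varepsilon h}
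=4a^{-2}\big(1+\varepsilon\ell+O(\varepsilon^2)\big).
\]
Choose $a$ so that $\inf(-\kappa_\mu)=4$. Then
\[
4\le-\kappa_\mu\le c_\varepsilon:=4(1+\varepsilon+N\varepsilon^2),
\]
where $N>0$ depends only on $\ell$. Moreover,
\[
\frac{\Delta U}{U}=s^2-4+\frac{2}{\sin^2\theta}
+\varepsilon(2h''-\gamma)+\varepsilon^2b'^2\le2\rho,
\]
and, for small $\varepsilon$,
\[
|\nabla\log U|^2=s^2+(2\cot\theta+\varepsilon b')^2
=\frac{4}{\sin^2\theta}+O(\varepsilon)\ge\rho.
\]
Lemma \ref{pairs} now gives a $c_\varepsilon$-pair with
$0<1-\lambda(r)/\mu(r)=O((1-r)^s)$. Thus
$s(c_\varepsilon)\ge s=2+\varepsilon\gamma/4+O(\varepsilon^2)$. The numbers
$c_\varepsilon$ fill a right neighborhood of $4$, so
\[
\liminf_{c\to4^+}\frac{s(c)-2}{c-4}\ge\frac{\gamma}{16}.
\]
Finally, let $\ell$ run through the Bernstein polynomials of the indicator
function of $\{X>1/2\}$. They take values in $[0,1]$, are divisible by $X^2$ in
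large degree, and converge to that indicator for $X\ne1/2$. By (\ref{gamma}),
$\gamma\to8/(3\pi)$, and (iii) follows. $\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{arc}.} Assume that $\lambda\not\equiv\mu$, and
let $\varphi=-\log(v+\varepsilon)$. The constants below do not depend on
$\varepsilon\in(0,1]$ or on $T$. By (\ref{energy}), the gradients
$\nabla\varphi$ are bounded in $L^2_{loc}$. Also, $v$ is bounded away from zero
on some disk. By the Poincar\'e inequality, the functions $\varphi$ are bounded
in $W^{1,2}_{loc}$.

We may suppose that $|I|<2\pi$. Use the conformal coordinates $(x,y)$ given by
$z=e^{ix-y}$, in which $\rho_0=\sinh^{-2}y\le y^{-2}$, and write $y=e^{-t}$.
Take $\chi\in C_c^\infty(I)$ with $\int\chi^2=1$, and set
\[
\zeta=\chi(x)\sqrt y\,\eta_T(t),\qquad
F(t)=\int\varphi(x,e^{-t})\chi(x)^2\,dx.
\]
Again $F$ has a locally absolutely continuous representative, and $|F(0)|\le C$
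by the preceding paragraph. Direct computation gives
\[
\iint|\nabla\zeta|^2\le\frac T4+C,\qquad2\iint\rho_0\zeta^2\le2T+C,
\]
and
\[
\Delta(\zeta^2)=(\chi^2)''\,y\,\eta_T^2
+\frac{\chi^2}{y}\big[(\eta_T^2)''-(\eta_T^2)'\big].
\]
Since $|dy|=y\,|dt|$, the last formula shows that
$\iint|\Delta(\zeta^2)|\le C$. By (\ref{psi1}), we conclude that
$\iint(\rho-\rho_0)\zeta^2\le C$.

For $0<t<T$ we have
$\zeta\varphi_y+\zeta_y=\chi y^{-1/2}(\frac12-\varphi_t)$. So (\ref{energy})
implies
\[
\int_0^T\Big(F'(t)-\frac12\Big)^2dt\le\frac94T+C.
\]
As in (\ref{growth}), it follows that $F(T)\le2T+C$. Letting
$\varepsilon\to0$, we obtain
\[
\int\chi(x)^2\log\frac{v(e^{ix-y})}{y^2}\,dx\ge-C
\qquad\text{for almost every }y\in(0,1).
\]
By hypothesis the left side tends to $-\infty$ as $y\to0$, a contradiction.
$\blacksquare$

\bigskip

\textbf{Proof of Corollary \ref{domains}.} Pull the pair back by a universal
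covering $\D\to\Omega$ which sends $0$ to $z_0$. Each $z_n$ has a preimage
$w_n$ with $d_\D(0,w_n)=d_\Omega(z_0,z_n)$, and then
$e^{-2d_\Omega(z_0,z_n)}\le1-|w_n|$. Hence the defect of the lifted pair
satisfies $v(w_n)/(1-|w_n|)^S\to0$. We finish as in the last paragraph of the
proof of Theorem \ref{harnack}. $\blacksquare$

\bigskip

We have not determined the exact value of $s(c)$ at any individual $c>4$. Both
asymptotic formulas in Theorem \ref{main} are realized by metrics $\mu$ whose
density on $\Sigma$ depends on $\theta$ alone, and we expect this to hold in
general.\medskip

\textbf{Conjecture.} For every $c>4$, the number $s(c)$ is unchanged if its
definition is restricted to $c$-pairs in which $\mu$ is invariant under a
one-parameter group of hyperbolic automorphisms of $\D$.

\end{document}
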